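# Optimal regularity and linear Wolpert duality for the horocyclic metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyachi, Ohshika and Papadopoulos identified the horocyclic norm on Teichmüller space with twice the Teichmüller norm, and found a nonlinear duality between extremal length and horocyclic vectors. We prove that this norm and every extremal length function are of class $C^2$. For extremal length we determine the optimal modulus of continuity of the Hessian: it is $1/\log(1/r)$. We deduce a linear Wolpert duality for every measured foliation, given by a continuous closed 2-form, and show that this form must depend on the foliation.

## 1. Introduction

Let $\mathcal T=\mathcal T_{g,m}$ be the Teichmüller space of genus $g$ with $m$ marked points. We assume $n=3g-3+m\ge2$, since in dimension one everything is explicit.

The cotangent space at $x$ is the space $Q_x$ of integrable holomorphic quadratic differentials. It has the norm $\|q\|=\int|q|$ and the pairing $\langle[\mu],q\rangle=\int\mu q$. The dual norm $\kappa$ is the Teichmüller norm. A differential is *principal* if its zeros are simple and it has a pole at every marked point.

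For a nonzero measured foliation $\lambda$, let $q_{\lambda,x}\in Q_x$ be the differential with vertical foliation $\lambda$. Its norm $E_\lambda(x)$ is the extremal length of $\lambda$. Put $\ell_\lambda=\sqrt{E_\lambda}$. The horocyclic vector field and horocyclic norm of [MOP] are
$$h_\lambda(x)=\frac{i\ell_\lambda(x)}2\left[\frac{\overline{q_{\lambda,x}}}{|q_{\lambda,x}|}\right],\qquad \|h_\lambda(x)\|_h=\ell_\lambda(x).$$

### Previous results

The main theorems of [MOP] are
$$\|\cdot\|_h=2\kappa,\qquad J(\partial\ell_\lambda)=i\,h_\lambda,$$
where $J(q)=\|q\|[\bar q/|q|]$ is the Legendre transform, a nonlinear homeomorphism. The linear duality $\omega_{WP}(h_\lambda,\cdot)=d\ell_\lambda$ is obtained there only for the torus.

The known regularity results are these.

* The norm $\kappa$ is $C^1$ off the zero section (Royden [Roy]). It is real-analytic on the image of each stratum (Miyachi [M2]).
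* The function $E_\lambda$ is $C^1$ (Gardiner [Ga]). It is real-analytic where $q_{\lambda,x}$ is principal. Miyachi [M1] computed its Levi form at such points and proved that $\log E_\lambda$ is plurisubharmonic.
* The Teichmüller *distance* between distinct points is $C^2$ but not $C^{2+\epsilon}$ (Rees [Re1, Re2]).

Whether $E_\lambda$ is $C^2$ is recorded as unknown in [C1, Remark 3.16]. Remarks in [LS, §1] and [C2, Remark 3.1.16] say that it can fail to be $C^2$. Theorem A shows that this does not happen. Two related functions do fail to be $C^2$: the $L^1$ *conorm* [Roy], and extremal length as a function of the *foliation* [Az]. There is no conflict with these two results. As we shall see, $x\mapsto q_{\lambda,x}$ is tangent only to directions in which the conorm has finite second derivative.

### New results

**Theorem A.** *For every $\lambda$, the section $x\mapsto q_{\lambda,x}$ is $C^1$ and $E_\lambda$ is $C^2$ on all of $\mathcal T$. The second derivatives are jointly continuous in $(\lambda,x)$. In local coordinates, for nearby $x\neq x'$,*
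$$|D^2E_\lambda(x)-D^2E_\lambda(x')|\le \frac{C}{\log(1/|x-x'|)},$$
*with $C$ locally uniform in $(\lambda,x)$.*

For $0\ne q\in Q_x$ put
$$V_q=\Big\{\phi\in Q_x:\ \|\phi\|_q^2:=\int\frac{|\phi|^2}{|q|}<\infty\Big\}.$$

**Theorem B (linear Wolpert duality).** *For every $\lambda$, the closed form $\Omega_\lambda=i\partial\bar\partial\log E_\lambda$ is continuous and semipositive, and at every point of $\mathcal T$*
$$\Omega_\lambda(h_\lambda,\cdot)=d\ell_\lambda .$$
*Its kernel at $x$ is the annihilator of $V_q$, where $q=q_{\lambda,x}$. Its complex rank is $g$ if $q$ is the square of an abelian differential. Otherwise the rank is $g-1+o/2$, where $o$ is the number of zeros and poles of odd order. It is nondegenerate exactly where $q$ is principal.*

On the torus $E_\lambda=|a+b\tau|^2/\operatorname{Im}\tau$, so $\Omega_\lambda=\omega_{WP}$. Thus Theorem B extends the torus duality of [MOP] to all surfaces and all foliations. At principal differentials it can be deduced from the formula in [M1]; the new content is that it holds everywhere.

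**Theorem C.** *The norm $\|\cdot\|_h=2\kappa$ is $C^2$ on the complement of the zero section of $T\mathcal T$, and $J^{-1}$ is $C^1$ there. The fibrewise Hessian of $\|\cdot\|_h^2$ at $h_\lambda(x)$ has the same kernel as $\Omega_\lambda$ at $x$.*

**Theorem D (optimality).** *The following hold in every $\mathcal T_{g,m}$ with $n\ge2$.*

1. *For some $\lambda$ and near some point, the modulus of continuity of $D^2E_\lambda$ is at least $c/\log(1/r)$ for all small $r$, with $c>0$.*
2. *The same lower bound holds for the Hessian of $\|\cdot\|_h^2$ near some nonzero vector. In particular the norm is not $C^{2,\alpha}$ for any $\alpha>0$.*
3. *No tangent space $(T_x\mathcal T,\|\cdot\|_h)$ is real-linearly isometric to any $(Q_y,\|\cdot\|)$. At no point is there a single bilinear form $\Omega$ with $\Omega(h_\lambda,\cdot)=d\ell_\lambda$ for all $\lambda$.*

For the norm, we do not prove an upper bound matching part 2.

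The plan of computing at generic points and passing to the limit is that of Rees [Re1]. The Hermitian form $\int\psi\bar\phi/|q|$ appears in Dumas [Du] and in [M1]. Logarithmic terms like those of Theorem D occur in Markovic's computation for L-shaped pillowcases [Ma]. Our main tool is Lemma 2, an estimate that is uniform however the zeros collide.

## 2. Preliminaries

We use four standard facts.

**(F1)** The map $(\lambda,x)\mapsto q_{\lambda,x}$ is a homeomorphism onto the nonzero cotangent vectors, and $dE_\lambda(v)=-2\operatorname{Re}\langle v,q_{\lambda,x}\rangle$ [HM, Ga].

**(F2)** The function $q\mapsto\operatorname{Re}\langle v,q\rangle-\frac12\|q\|^2$ has maximum $\frac12\kappa(v)^2$. It is attained only at $J^{-1}(v)$, which depends continuously on $v\in T\mathcal T$. This follows from strict convexity of the $L^1$ norm on $Q_x$ [Roy].

**(F3)** Near a principal differential, the real parts of the periods of $\sqrt q$ on its double cover determine the vertical measured foliation [HM; M1, §3].

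**(F4)** Let $K$ be the canonical bundle and $P$ the divisor of marked points. Then $K^2(P)$ has degree $k=4g-4+m\ge 2g$, so it has no base points. By Bertini's theorem, principal differentials are dense in each $Q_x$.

Call $\lambda$ *generic* if $q_{\lambda,x}$ is principal for all $x$. Generic foliations are dense. Indeed, approximate a differential by a principal one, and rotate it slightly so that it has no vertical saddle connection. Its vertical foliation admits no Whitehead move, so all its representatives have the same singularities (cf. [M1, §2]).

### A chart

Fix a nonzero differential $q_0$ on $(X,P)$. Choose a closed coordinate disc $D\subset X$ containing no zero of $q_0$ and no marked point. Choose smooth Beltrami differentials $\mu_1,\dots,\mu_n$, supported in the interior of $D$, which represent a basis of the tangent space. This is possible because a holomorphic differential vanishing on $D$ is zero.

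Put $\mu_x=\sum x_j\mu_j$. Small $x\in\mathbb C^n$ are holomorphic coordinates on $\mathcal T$. Let $s=(x,p)$ be the corresponding cotangent coordinates, and let $s_0$ represent $q_0$. The differential with coordinates $s$ has the form
$$q_s=f_s\,(dz+\mu_x\,d\bar z)^2,\qquad \langle v,q_s\rangle=\int f_s\mu_v=v\cdot p:=\sum v_jp_j .\tag{1}$$
Here $f_s$ is a section of $K_X^2(P)$. It is smooth in $(s,z)$, holomorphic in $s$, linear in $p$, and holomorphic in $z$ off $D$. To see this, note that $f_s$ is the solution of
$$f_{\bar z}=\mu_xf_z+2(\mu_x)_zf,\qquad \int f\mu_j=p_j.$$
This elliptic system is affine in $x$, and is invertible at $x=0$ because $H^1(X,K_X^2(P))=0$.

Let $W$ be a small ball about $s_0$ on which $|\mu_x|\le\frac12$ and the zeros of $f_s$ stay a definite distance from $D$. Unless stated otherwise, positive constants $c,C$ are uniform on $W$.

### Double covers

Let $Y_s$ be the compact, possibly disconnected, double cover on which
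$$\omega_s=\sqrt{f_s}\,(dz+\mu_xd\bar z)$$
is a holomorphic 1-form. A form on $Y_s$ is *odd* if the deck involution changes its sign.

The map $\phi\mapsto\phi/\omega_s$ is an isomorphism from $V_{q_s}$ onto the odd holomorphic 1-forms. Indeed, a square-integrable meromorphic 1-form is holomorphic. Conversely, if $\eta$ is odd and holomorphic, then $\eta\omega_s$ descends to a differential $\phi$ with $\int|\phi|^2/|q_s|<\infty$, and this forces $\phi\in Q_x$.

By Riemann–Hurwitz,
$$\dim V_q=\begin{cases}g&\text{if $q$ is a square},\\ g-1+o/2&\text{otherwise.}\end{cases}\tag{2}$$
We have $g<n$. Also $o\le4g-4+2m$, with equality exactly for principal $q$. Hence $V_q=Q_x$ if and only if $q$ is principal.

For a tangent vector $\xi=(v,\dot p)\in\mathbb C^{2n}$ at $s$, write $f=f_s$, $\dot f=\partial_\xi f_s$ and $a=\dot f/2f$. Define
$$\theta_s(\xi)=\partial_\xi\omega_s=a\,\omega_s+\sqrt f\,\mu_v\,d\bar z .\tag{3}$$
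This form is odd and complex-linear in $\xi$. Away from the zeros and marked points it is closed, being a derivative of closed forms. Off the preimage $\hat D$ of $D$ it is meromorphic. Put
$$F_s=\Big\{\xi:\int|\dot f|^2/|f|<\infty\Big\}.$$
For $\xi\in F_s$, the form $\theta_s(\xi)$ is smooth and closed on all of $Y_s$, and holomorphic off $\hat D$. If $q_s$ is principal, then $F_s=\mathbb C^{2n}$.

We identify a *vertical* vector $(0,\dot p)$ with $\phi=q_{(x,\dot p)}\in Q_x$. Then $\theta_s(\phi)=\phi/2\omega_s$, and the vertical vectors in $F_s$ form $V_{q_s}$.

## 3. The linearised Hubbard–Masur problem

**Lemma 1.** *For $s\in W$ and $v\in\mathbb C^n$ there is a unique $\Xi_sv=(v,M_sv)\in F_s$ such that $\operatorname{Re}\theta_s(\Xi_sv)$ is exact on $Y_s$. The map $M_s$ is real-linear and $\|M_s\|\le C$. For $\xi=\Xi_sv$,*
$$\int_X|f||a|^2=\int_D|f|\,|a\mu_x+\mu_v|^2\le C|v|^2.\tag{4}$$

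*Proof.* Two solutions differ by some $\phi\in V_{q_s}$ for which the holomorphic form $\phi/2\omega_s$ has exact real part. Hence $\phi=0$. Uniqueness also gives real-linearity.

If $\theta$ is closed and $\operatorname{Re}\theta$ is exact, then $\int\theta\wedge\bar\theta=0$. By (3), this is the equality in (4). Since $|\mu_x|\le\frac12$, it gives
$$\|a\|_{L^2(|f|)}\le2\|\mu_v\|_{L^2(|f|)}\le C|v|.$$
This proves (4). By Cauchy–Schwarz it also gives $|\dot p_j|=|\int2af\mu_j|\le C|v|$.

For existence, first let $q_s$ be principal. By Hodge theory, the odd class $[\operatorname{Re}\theta_s(v,0)]$ equals $[\operatorname{Re}(\phi/2\omega_s)]$ for some $\phi\in Q_x$. Subtract the vertical vector $\phi$ from $(v,0)$.

In general, take principal $s_\nu\to s$. By the uniform bound, a subsequence of $\Xi_{s_\nu}v$ converges to some $\xi$. Fatou's lemma and (4) give $\xi\in F_s$. Consider a loop in $Y_s$ that avoids the preimages of the zeros and marked points. Its projection lifts to a loop in $Y_{s_\nu}$ for large $\nu$, and the periods of $\theta_{s_\nu}(\Xi_{s_\nu}v)$ converge to that of $\theta_s(\xi)$. So all periods of $\operatorname{Re}\theta_s(\xi)$ vanish. ∎

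**Lemma 2.** *For $s,s'\in W$ with $\epsilon=|s-s'|>0$ small,*
$$\|M_s-M_{s'}\|\le C/\log(1/\epsilon).$$

*Proof.* Put $\Lambda=\log(1/\epsilon)$. For unit vectors $v,w$ write
$$\theta=\theta_s(\Xi_sv)=du+i\beta,\qquad \theta'=\theta_{s'}(\Xi_{s'}w)=du'+i\beta',$$
with $u,u'$ real functions and $\beta,\beta'$ real closed forms.

*Step 1: we can choose $u,u'$ with $|u|,|u'|\le C$.*

The set $\hat D$ consists of two discs $D^\pm$. On them $|du|\le C$ by Lemma 1, so $u(D^\pm)$ are intervals of bounded length. Off $\hat D$, the function $u$ is harmonic and $\beta=*du$. Hence on each component of $Y_s$ the extrema of $u$ are attained on $\hat D$.

If $Y_s$ is disconnected, each component contains one disc, and we subtract a constant on each component.

If $Y_s$ is connected, it suffices to show that the two intervals meet. Otherwise choose a regular value $b$ strictly between them. The nonempty level set $\gamma=\partial\{u<b\}$ misses $\hat D$, so
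$$\int_\gamma\beta=\int_\gamma *du=\int_\gamma|\nabla u|>0.$$
Since $\beta$ is closed, this contradicts Stokes' theorem. The same argument applies to $u'$.

*Step 2: there is little energy near the zeros.*

Fix a conformal metric on $X$ and a Hermitian metric on $K_X^2(P)$. Let $\rho$ be the distance to the zeros of $f_s$, regarded as a section of $K_X^2(P)$. There are $k$ zeros, counted with multiplicity. By Weierstrass preparation, the pointwise norm of $f_s$ is at least $c\rho^k$.

Put $r=\epsilon^{1/(2k)}$. On $\{\rho>r/2\}$ we have $f_{s'}/f_s=1+O(\sqrt\epsilon)$. The principal square root of this ratio identifies $Y_s$ with $Y_{s'}$ over that set. The identification is holomorphic off $\hat D$.

Define two cutoffs, each interpolating linearly in $\log\rho$:

* $\chi=0$ for $\rho\le r$, and $\chi=1$ for $\rho\ge r^{1/2}$;
* $\chi_1=1$ for $\rho\le r^{1/2}$, and $\chi_1=0$ for $\rho\ge r^{1/4}$.

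Both have Dirichlet integral at most $C/\Lambda$. For small $\epsilon$, the support of $\chi_1$ misses $D$. Testing the harmonic function $u$ against $\chi_1^2u$ gives
$$\int_{Y_s}\chi_1^2|du|^2\le4\int_{Y_s}u^2|d\chi_1|^2\le C/\Lambda .$$
The same holds for $u'$ on $Y_{s'}$. Thus $\beta$ and $\beta'$ have $L^2$ norm at most $C/\sqrt\Lambda$ over the support of $d\chi$.

*Step 3: a bilinear relation.*

Using the identification, set $I=\int\chi\,\theta\wedge\theta'$. Stokes' theorem and Steps 1 and 2 give
$$|\operatorname{Im}I|=\Big|\int d\chi\wedge(u\beta'-u'\beta)\Big|\le C/\Lambda.$$

Off $\hat D$ both forms have type $(1,0)$, so $\theta\wedge\theta'=0$ there. On $\hat D$ we have $\chi=1$, and (3) gives
$$\theta\wedge\theta'=\big(\tfrac12(\dot f\mu_w-\dot f'\mu_v)+O(\epsilon)\big)\,dz\wedge d\bar z ,$$
where $\dot f'$ is the variation belonging to $\Xi_{s'}w$. Integrating over both sheets and using (1),
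$$I=-2i\,(w\cdot M_sv-v\cdot M_{s'}w)+O(\epsilon).$$
Hence $|\operatorname{Re}(w\cdot M_sv-v\cdot M_{s'}w)|\le C/\Lambda$.

The same computation with $s'=s$ and $\chi\equiv1$ gives $\operatorname{Re}(w\cdot M_sv)=\operatorname{Re}(v\cdot M_sw)$. Therefore $|\operatorname{Re}\,v\cdot(M_s-M_{s'})w|\le C/\Lambda$ for all unit $v,w$. ∎

We record a consequence. For fixed $v$ and $\xi=\Xi_sv$,
$$s\longmapsto \dot f/\sqrt{|f_s|}\quad\text{is continuous into }L^2.\tag{5}$$
Indeed, along a convergent sequence of parameters, Lemma 2 gives convergence almost everywhere. The $L^2$ norms also converge, because (4) expresses them as integrals over $D$. Together these imply convergence in $L^2$.

For $v\in T_x\mathcal T$, define $R_qv\in V_q$ by
$$\int\frac{\psi\,\overline{R_qv}}{|q|}=\langle v,\psi\rangle\qquad\text{for all }\psi\in V_q.$$
The map $R_q$ is antilinear and onto $V_q$. Its kernel is the annihilator of $V_q$.

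**Lemma 3.** *Let $q=q_s$. Then*
$$\tfrac12\big(\Xi_sv+i\,\Xi_s(iv)\big)=-2R_qv,\qquad [\theta_s(\Xi_sv)]=2i\,[\operatorname{Im}\theta_s(-2R_qv)].$$
*Moreover $F_s=\Xi_s\mathbb C^n+i\,\Xi_s\mathbb C^n$.*

*Proof.* Put $\xi=\frac12(\Xi_sv-i\Xi_s(iv))$ and $\phi=\frac12(\Xi_sv+i\Xi_s(iv))$. Then $\xi$ projects to $v$, and $\phi$ is vertical, so $\phi\in V_q$. The form
$$\theta_s(\xi)+\overline{\theta_s(\phi)}=\operatorname{Re}\theta_s(\Xi_sv)-i\operatorname{Re}\theta_s(\Xi_s(iv))$$
is exact. For $\psi\in V_q$, wedge it with the holomorphic form $\psi/\omega_s$ and integrate. By (1) and (3),
$$\langle v,\psi\rangle+\frac12\int\frac{\psi\bar\phi}{|q|}=0.$$
So $\phi=-2R_qv$. Since $\Xi_sv=\xi+\phi$, the same exactness gives the second formula.

Finally, an element of $F_s$ projecting to $v$ differs from $\Xi_sv$ by an element of $V_q$. The first formula and the surjectivity of $R_q$ give the last assertion. ∎

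## 4. Proofs of Theorems A and B

**Proof of Theorem A.** When $q_{\lambda,x}\in W$, write its coordinates as $s_\lambda(x)=(x,p_\lambda(x))$. We claim that $p_\lambda$ is $C^1$, with
$$Dp_\lambda(x)=M_{s_\lambda(x)}.\tag{6}$$

First let $\lambda$ be generic. Near $s_\lambda(x)$, the map $s\mapsto[\operatorname{Re}\omega_s]$ into odd real cohomology is smooth. Its derivative is $\xi\mapsto[\operatorname{Re}\theta_s(\xi)]$, which is an isomorphism on vertical vectors by Hodge theory. So its level set through $s_\lambda(x)$ is a smooth graph with tangent spaces $\Xi_s\mathbb C^n$. By (F3) and (F1), this is the graph of $p_\lambda$. This proves (6) for generic $\lambda$.

Consequently, for generic $\lambda$ and short segments,
$$p_\lambda(x+v)-p_\lambda(x)=\int_0^1M_{s_\lambda(x+tv)}\,v\;dt .$$
By (F1) and Lemma 2, both sides are continuous in $\lambda$. Generic foliations are dense, so the identity holds for every $\lambda$. This proves (6).

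By (F1), $dE_\lambda(v)=-2\operatorname{Re}(v\cdot p_\lambda)$. Hence $E_\lambda$ is $C^2$, with jointly continuous Hessian
$$D^2E_\lambda(x)(v,w)=-2\operatorname{Re}\big(v\cdot M_{s_\lambda(x)}w\big).$$
By (6) and Lemma 1, $s_\lambda$ is Lipschitz, locally uniformly in $\lambda$. Lemma 2 now gives the stated modulus of continuity. ∎

**Proof of Theorem B.** The form $\Omega_\lambda$ is continuous by Theorem A. It is the exterior derivative of a $C^1$ form, so it is closed as a current.

Write $E,\ell,h,q$ for the objects attached to $(\lambda,x)$. We have $\partial E(v)=-v\cdot p_\lambda$. By (6) and Lemma 3, the antilinear part of $Dp_\lambda$ is $-2R_q$. Thus
$$\sum_{j,l}\frac{\partial^2E}{\partial x_j\partial\bar x_l}\,v_j\bar w_l=2\langle v,R_qw\rangle.\tag{7}$$
It follows that $\Omega_\lambda=-2\operatorname{Im}\Gamma$, where
$$\Gamma(v,w)=\frac{2\langle v,R_qw\rangle}{E}-\frac{\langle v,q\rangle\overline{\langle w,q\rangle}}{E^2}.$$

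Since $q\in V_q$ and $\|q\|_q^2=E$, Cauchy–Schwarz gives $|\langle v,q\rangle|^2\le E\|R_qv\|_q^2$. Therefore
$$\|R_qv\|_q^2\le E\,\Gamma(v,v)\le2\|R_qv\|_q^2.$$
This proves semipositivity and identifies the kernel. The rank is given by (2).

For $h=\frac{i\ell}2[\bar q/|q|]$ we have $R_qh=-\frac{i\ell}2q$ and $\langle h,q\rangle=\frac{i\ell}2E$. So $\Gamma(v,h)=-\frac{i}{2\ell}\langle v,q\rangle$, and
$$\Omega_\lambda(h,v)=2\operatorname{Im}\Gamma(v,h)=-\frac1\ell\operatorname{Re}\langle v,q\rangle=d\ell(v).\qquad∎$$

## 5. Proof of Theorem C

We compute a possibly infinite second derivative of the conorm and then take its convex conjugate. This is in the spirit of Rockafellar [Roc], but the proof below is self-contained.

Put $G_s=(1-|\mu_x|^2)f_s$, $N(s)=\|q_s\|=\int|G_s|$, and $H=N^2/2$. Dots denote real derivatives in the direction $\xi$. By dominated convergence $N$ is $C^1$ on $W$, with $dN_s(\xi)=\operatorname{Re}\int\dot G\,\bar G/|G|$. Define
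$$A_s(\xi)=N(s)\int|G|\Big(\operatorname{Im}\frac{\dot f}{f}\Big)^2+N(s)\operatorname{Re}\int\ddot G\,\frac{\bar G}{|G|}+dN_s(\xi)^2.\tag{8}$$
The first term may be $+\infty$. The last two are quadratic forms in $\xi$ which depend continuously on $s$. For fixed $s$, put
$$\Delta_t(\xi)=\frac2{t^2}\big(H(s+t\xi)-H(s)-t\,dH_s(\xi)\big).$$

**Lemma 4.**

1. *If $t\to0$ and $\xi_t\to\xi$ along a sequence, then $\liminf\Delta_t(\xi_t)\ge A_s(\xi)$.*
2. *If $\xi\in F_s$, then $\Delta_t(\xi)\to A_s(\xi)<\infty$. If $\xi\notin F_s$, then $A_s(\xi)=\infty$.*
3. *$A_s(\xi)$ is lower semicontinuous in $(s,\xi)$. Locally uniformly in $s$, we have $A_s(\dot x,\dot p)\ge c|\dot p|^2-C|\dot x|^2$.*

*Proof.* Let $\Psi(w)=|w|-\operatorname{Re}w\ge0$. Then
$$N(s+t\xi_t)-N(s)=\operatorname{Re}\int(G_{s+t\xi_t}-G)\frac{\bar G}{|G|}+\int|G|\,\Psi\Big(\frac{G_{s+t\xi_t}}G\Big).$$
The first integral has an ordinary second-order Taylor expansion. In the second,
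$$\frac2{t^2}\Psi\Big(\frac{G_{s+t\xi_t}}G\Big)\longrightarrow\Big(\operatorname{Im}\frac{\dot G}G\Big)^2=\Big(\operatorname{Im}\frac{\dot f}f\Big)^2$$
almost everywhere. The increments of $H$ and $N$ satisfy $\delta H=N\,\delta N+\frac12(\delta N)^2$. So Fatou's lemma gives part 1.

The function $\Psi$ is 2-Lipschitz, and $\Psi(1+w)\le|w|^2/2$. Also $|G_{s+t\xi}-G-t\dot G|\le t^2e$ for a fixed integrable density $e$. Hence
$$t^{-2}|G|\,\Psi(G_{s+t\xi}/G)\le \frac{|\dot G|^2}{2|G|}+2e.$$
For $\xi\in F_s$ the right side is integrable, and dominated convergence applies.

If $\xi\notin F_s$, then $|\dot f|^2/|f|$ is comparable to a non-integrable power of $|z|$ near some zero or marked point. The meromorphic function $\dot f/f$ must have a pole there. On a sector at that point, $|\operatorname{Im}(\dot f/f)|\ge\frac12|\dot f/f|$. So $A_s(\xi)=\infty$. This proves part 2.

Lower semicontinuity follows from Fatou's lemma. For a vertical vector $\phi\ne0$ we have $\ddot G=0$. If the first term of (8) vanishes, then $\phi/q_s$ is a real meromorphic function, hence a nonzero real constant, and so $dN_s(\phi)\ne0$. Thus $A_s(\phi)>0$ in all cases.

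By semicontinuity and compactness, $A\ge c$ on unit vectors close to the vertical, locally uniformly in $s$. On the remaining unit vectors, $A\ge-C$ and $|\dot x|$ is bounded below. Homogeneity gives part 3. ∎

Define
$$S_s(\dot x,\dot v)=\max_{\dot p}\big(2\operatorname{Re}(\dot v\cdot\dot p)-A_s(\dot x,\dot p)\big).\tag{9}$$
By Lemma 1, $A_s(\Xi_s\dot x)\le C|\dot x|^2$. With Lemma 4(3), this shows that the maximum is finite and attained, and that the maximisers are locally bounded. On $F_s$, the function $A_s$ is a quadratic form which is positive definite on vertical vectors. So $S_s$ is a quadratic form.

**Step 1: $S_s$ is continuous in $s$.** Upper semicontinuity follows from Lemma 4(3) and the boundedness of the maximisers.

For lower semicontinuity, let $\xi=(\dot x,\dot p)\in F_s$ be a maximiser. By Lemma 3, $\xi=\Xi_sv_1+i\Xi_sv_2$ for some $v_1,v_2$. Put $\xi'=\Xi_{s'}v_1+i\Xi_{s'}v_2$. This vector also projects to $\dot x$, and $\xi'\to\xi$ as $s'\to s$.

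The first integrand in (8) equals
$$(1-|\mu_x|^2)\Big(\operatorname{Im}\Big(\frac{\dot f}{\sqrt{|f|}}\,\frac{\bar f}{|f|}\Big)\Big)^2 .$$
The factors $\dot f/\sqrt{|f|}$ converge in $L^2$ by (5), and the bounded factors converge almost everywhere. Hence $A_{s'}(\xi')\to A_s(\xi)$, which gives lower semicontinuity.

**Step 2: $S_s$ is the Hessian of $L=\kappa^2/2$.** Let $s=(x,p)=J^{-1}(x,v)\in W$. By (F2), $\operatorname{Re}(v\cdot\dot p)=dH_s(0,\dot p)$ for all $\dot p$. Apply (F2) at the displaced point, writing the competitors as $p+t\dot p$:
$$\begin{aligned}L(x+t\dot x,v+t\dot v)={}&L(x,v)+t\big(\operatorname{Re}(\dot v\cdot p)-dH_s(\dot x,0)\big)\\&+\frac{t^2}2\max_{\dot p}\big(2\operatorname{Re}(\dot v\cdot\dot p)-\Delta_t(\dot x,\dot p)\big).\end{aligned}\tag{10}$$
By Lemma 4(2), the lower limit of this maximum as $t\to0$ is at least $S_s(\dot x,\dot v)$.

Let $\dot p_t$ be the maximiser in (10). By (F2), $t\dot p_t\to0$. Suppose that $b_t=|\dot p_t|\to\infty$ along a sequence. Along a subsequence, $(\dot x,\dot p_t)/b_t$ converges to a unit vertical vector. Parts 1 and 3 of Lemma 4 then give
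$$\Delta_t(\dot x,\dot p_t)=b_t^2\,\Delta_{tb_t}\big((\dot x,\dot p_t)/b_t\big)\ge c\,b_t^2 .$$
So the maximum would tend to $-\infty$, a contradiction. Thus $\dot p_t$ is bounded, and Lemma 4(1) shows that the upper limit of the maximum is at most $S_s(\dot x,\dot v)$.

Hence, along every line, $L$ has a symmetric second derivative at every point, and it equals the continuous function $S$. Schwarz's theorem says that a continuous function whose symmetric second derivative vanishes everywhere is affine. Subtracting a double primitive of $S$, we see that $L$ is $C^2$ along each line.

So each pure second directional derivative of $L$, in the sense of distributions, is given by $S$. By polarisation, all second distributional derivatives of $L$ are continuous. Therefore $L$ is $C^2$. Since $q_0$ was arbitrary, $\|\cdot\|_h=\sqrt{8L}$ is $C^2$ off the zero section.

By (10), $dL(0,\dot v)=\operatorname{Re}(\dot v\cdot p)$, so $J^{-1}$ is $C^1$. The fibrewise Hessian is
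$$S_s(0,w)=\max_{\phi\in V_{q_s}}\big(2\operatorname{Re}\langle w,\phi\rangle-A_s(\phi)\big).\tag{11}$$
It is nonnegative, and vanishes exactly when $w$ annihilates $V_{q_s}$. Finally, $h_\lambda(x)=J\big(-iq_{\lambda,x}/(2\ell_\lambda)\big)$, and $V_q$ is unchanged when $q$ is multiplied by a nonzero constant. This proves Theorem C. ∎

## 6. Proof of Theorem D

### Part 3

Each $Q_y$ contains a nonzero non-principal differential $q$. If $m\ge1$, remove one pole, which is one linear condition. If $m=0$, impose a double zero, which is two conditions in dimension $n\ge3$.

By (2) there is $\phi\in Q_y\setminus V_q$. By Lemma 4, $t\mapsto\|q+t\phi\|^2$ has no finite second derivative at $0$. But $\|\cdot\|_h^2$ is $C^2$ away from $0$ by Theorem C. So no linear isometry exists.

Every nonzero tangent vector at $x$ is some $h_\lambda(x)$, and has horocyclic norm $\ell_\lambda$. The covector $d\ell_\lambda=\operatorname{Re}\langle\cdot,-q_{\lambda,x}/\ell_\lambda\rangle$ corresponds to a differential of norm $\ell_\lambda$. A form $\Omega$ as in the statement would therefore give a linear isometry $v\mapsto\Omega(v,\cdot)$. ∎

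### Parts 1 and 2

The double cover branched at four marked points gives the classical biholomorphic isometry $\mathcal T_{0,5}\cong\mathcal T_{1,2}$. Lifting a foliation doubles its extremal length. So we may assume $(g,m)\ne(1,2)$.

By Masur–Smillie [MS], any list of nonzero orders $\ge-1$ with sum $4g-4$ is realised by a non-square quadratic differential, except for $\emptyset$ and $(1,-1)$ in genus one, and $(4)$ and $(3,1)$ in genus two. Hence there is a differential $q_0$ which fails to be principal at exactly one point $z_0$, of the following kind:

* if $m=0$, then $z_0$ is a double zero;
* if $m\ge1$, then $z_0$ is a marked point that is neither a zero nor a pole.

Use the chart at $q_0$, shrinking $W$ as needed. On a small disc $U$ about $z_0=0$,
$$f_s=e_s(z)(z-b_1)(z-b_2)^{\pm1},$$
with $e_s$ nonvanishing. The sign is $+$ in the first case. In the second case the sign is $-$ and $b_2=0$.

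Let $\Pi(s)=\oint_{\partial U}\omega_s$, which is holomorphic in $s$ for a continuous choice of branch. Collapse the contour onto the segment $[b_1,b_2]$. This gives $|\Pi|\asymp|b_1-b_2|^2$ in the first case and $|\Pi|\asymp|b_1|$ in the second. In particular, $q_s$ is principal exactly when $\Pi(s)\neq0$.

For principal $s$, put $\Lambda(s)=\log(1/|\Pi(s)|)$. A vertical vector $\phi=(0,\dot p)$ satisfies
$$\|\phi\|_{q_s}^2\le C|\dot p|^2\Big(1+\int_U\frac{dA}{|z-b_1||z-b_2|}\Big)\le C\Lambda(s)|\dot p|^2 .\tag{12}$$
By duality, and by (8) and (11), it follows that
$$\|R_{q_s}v\|_{q_s}^2\ge\frac{c|v|^2}{\Lambda(s)},\qquad S_s(0,v)\ge\frac{c|v|^2}{\Lambda(s)}.\tag{13}$$
When $\Pi(s)=0$, both of these quadratic forms have a nonzero kernel.

For vertical $\phi$, the derivative $d\Pi_{s_0}(\phi)=\oint\phi/2\omega_{s_0}$ is given by a residue. It is a nonzero multiple of the value of $\phi$ at $z_0$ as a section of $K^2(P)$. By (F4) we can fix $\dot p_0$ with $d\Pi_{s_0}(0,\dot p_0)=i$. We may assume $\operatorname{Im}d\Pi_s(0,\dot p_0)\ge\frac12$ on $W$.

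**Proof of part 2.** Let $\phi\in Q_{x_0}$ correspond to $\dot p_0$, where $x_0$ is the base point of $q_0$. Put $q_t=q_0+t\phi$ for small $t>0$. Then $|\Pi(q_t)|\asymp t$, and
$$\Big|\frac{\bar q_t}{|q_t|}-\frac{\bar q_0}{|q_0|}\Big|\le2\Big|\frac{t\phi}{q_0}\Big|^{1/2}.$$
Since $\int|\psi|\,|\phi/q_0|^{1/2}<\infty$ for every $\psi\in Q_{x_0}$, we get $|J(q_t)-J(q_0)|\le C\sqrt t$.

Take a unit vector in the kernel of the fibrewise Hessian of $L$ at $J(q_0)$. By (13), the Hessian at $J(q_t)$ is at least $c/\log(1/t)$ on this vector. Taking $t=(r/C)^2$ proves part 2.

**Proof of part 1.** For principal $s$, define $v_s$ by $-2R_{q_s}v_s=(0,\dot p_0)$. It is continuous in $s$ by Lemmas 2 and 3, and $|v_s|\le C\Lambda(s)$ by (12). By Lemma 3,
$$d\Pi_s(\Xi_sv_s)=2i\operatorname{Im}d\Pi_s(0,\dot p_0).$$
Dividing $v_s$ by $2\operatorname{Im}d\Pi_s(0,\dot p_0)$ gives a continuous field $w_s$ with
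$$d\Pi_s(\Xi_sw_s)=i,\qquad|\Xi_sw_s|\le C\Lambda(s).$$

Since $\Pi$ is a submersion at $s_0$, we can choose $s_1$ very close to $s_0$ with $\Pi(s_1)=it_1$ and $t_1>0$. Let $\lambda$ be the vertical foliation of $q_{s_1}$. By Peano's theorem, solve
$$x'(t)=w_{s_\lambda(x(t))}$$
backwards in time, starting at time $t_1$ from the base point of $s_1$.

By (6), $\Pi(s_\lambda(x(t)))=it$, and $s_\lambda(x(t))$ has speed at most $C\log(1/t)$. This bound is integrable at $0$. So, if $s_1$ is close enough to $s_0$, the path $s_\lambda(x(t))$ stays in a compact subset of $W$ and exists for all $t\in(0,t_1]$. Moreover $x(t)$ converges to a point $x_*$ as $t\to0$, and for small $t$
$$|x(t)-x_*|\le Ct\log(1/t)\le\sqrt t,\qquad \Pi(s_\lambda(x_*))=0.$$

By (7), the Levi form of $E_\lambda$ at $x_*$ vanishes on some unit vector. By (7) and (13), the Levi form at $x(t)$ is at least $c/\log(1/t)$ on that vector. Taking $t=r^2$ proves part 1. ∎
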